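\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\providecommand{\keywords}[1]{\bigskip\noindent\textbf{\textit{Index terms---}} #1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Proof of the Optimal Sample Complexity\\for Blind Gain and Phase Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In blind gain and phase calibration (BGPC), $n$ sensors with unknown gains record $N$ unknown signals. Li, Lee, and Bresler proved that generic signals in a generic $m$-dimensional subspace are determined up to scaling, together with the gains, when $\frac{n-1}{n-m}\le N\le m$. We give a half-page, self-contained proof of this theorem by counting zeros. The proof applies to every subspace whose basis matrix has no vanishing maximal minor. The same count handles signals that are jointly $s$-sparse over a generic dictionary. There it yields the exact threshold $\min\{N,s\}\ge\frac{n}{n-s}$, which improves the known sufficient condition $\frac{n-1}{n-2s}\le N\le s$.

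\keywords{identifiability, blind calibration, multichannel blind deconvolution, joint sparsity, MDS codes}
\end{abstract}

\section{Introduction}

Blind gain and phase calibration (BGPC) asks for a gain vector $\lambda$ and a coefficient matrix $X$, given a model matrix $A$ and the product $Y=\diag(\lambda)AX$. It models uncalibrated sensor arrays, inverse rendering, and multichannel blind deconvolution. If $A$ is $n\times m$ and $X$ is $m\times N$, then there are $nN$ measurements and, after scaling, $n+mN-1$ unknowns. This suggests that uniqueness begins at $N(n-m)\ge n-1$. Li, Lee, and Bresler \cite{LLB16} confirmed the prediction for generic data.

We give a simpler proof, in which this inequality has a direct meaning. A signal in an $m$-dimensional subspace can be chosen to vanish at any $m-1$ prescribed sensors. Such a signal determines the ratios between the gains of the other $n-m+1$ sensors. So one signal ties $n-m$ gains to the gain of the first sensor, and $N$ signals tie all of them as soon as $N(n-m)\ge n-1$. The calibration equations are linear in the inverse gains, so success for one choice of signals implies success for almost all.

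The remainder of this section fixes notation, formulates the problem, and reviews earlier work. Section~\ref{sec:main} states the results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:conclusions} closes the paper.

\subsection{Notations}

As in \cite{LLB16}, superscripts select entries: $x^{(k)}$ is an entry of a vector, and $A^{(:,J)}$ and $X^{(J,:)}$ consist of the columns and the rows indexed by $J$. We write $\odot$ and $./$ for entrywise multiplication and division, and $\mathbf 1$ for the vector of ones. A vector is \emph{non-vanishing} if it has no zero entry. ``Almost all'' refers to Lebesgue measure. For a row-sparse matrix, it refers to the entries of the nonzero rows, for each choice of these rows. The parameters $n,m,s,N$ are positive integers.

A tall matrix $A\in\bbC^{n\times m}$ has \emph{rows in general position} if any $m$ of its rows are linearly independent. Equivalently,
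\begin{equation}\label{eq:zeros}
\text{if $Az$ has at least $m$ zero entries, then $z=0$.}
\end{equation}
Almost all $A$ have this property, since each $m\times m$ minor is a nonzero polynomial in the entries.

\subsection{Problem Statement}

Let $A\in\bbC^{n\times m}$ be known, and let $Y=\diag(\lambda_0)AX_0$ be observed. The problem is
\begin{align*}
\text{(BGPC)}\qquad\text{Find}~~&(\lambda,X)\in\bbC^n\times\Omega,\\
\text{s.t.}~~&\diag(\lambda)AX=Y.
\end{align*}
Two choices of the set $\Omega\subset\bbC^{m\times N}$, which contains $X_0$, are of interest.

(I) \emph{Subspace constraint.} Here $n>m$ and $\Omega=\bbC^{m\times N}$.

(II) \emph{Joint sparsity constraint.} Here $\Omega$ consists of the matrices with at most $s$ nonzero rows, where $s\le m$.

The pair $(\lambda_0,X_0)$ is \emph{identifiable up to scaling} if each solution equals $(\lambda_0/\sigma,\sigma X_0)$ for some $\sigma\ne0$.

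\subsection{Related Work}

For the subspace constraint, Li, Lee, and Bresler \cite{LLB15} showed that $N\ge m$ is generically sufficient and that $N\ge\frac{n-1}{n-m}$ is necessary. They closed the gap in \cite{LLB16}, which contains the only earlier proof of the full theorem that we know. That proof eliminates the gains by orthogonal projections and arrives at an $n(N-1)\times mN$ matrix of Kronecker blocks. It then takes $A$ to be a suitably spaced selection of Fourier columns, and computes the rank of the block matrix by parametrizing its left null space. We keep from \cite{LLB16} the strategy of verifying a rank condition at a single instance. Our instance is different, and it needs no elimination, Fourier structure, or null space computation.

Two other ingredients are borrowed. Making the problem linear by inverting the gains goes back at least to Balzano and Nowak \cite{BN07}; see also \cite{LLB19}. The signals with $m-1$ prescribed zeros are the minimum-weight words of a maximum distance separable (MDS) code \cite[Ch.~11]{MS77}. Mirandola and Z\'emor \cite{MZ15} use such words to study entrywise products of codes. They also record that only scalar diagonal matrices preserve a proper MDS code, which corresponds to the case where $X_0$ has rank $m$.

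Fixed, non-generic models have been studied in multichannel blind deconvolution. Xia and Li \cite{XL18} obtain almost-everywhere identifiability under a deterministic subspace assumption. Mulleti, Lee, and Eldar \cite{MLE20} identify two coprime filters of length $m$ from $2m-1$ Fourier samples, a case with $N=2$ and Vandermonde $A$. We claim no priority for such special cases. None of the results cited here is assumed in our proofs.

\section{Main Results}\label{sec:main}

\subsection{BGPC with a Subspace Constraint}

\begin{theorem}\label{thm:subspace}
Consider BGPC with a subspace constraint, and let $n>m$ and $N\ge\frac{n-1}{n-m}$. Let $A\in\bbC^{n\times m}$ have rows in general position. Then for almost all $X_0\in\bbC^{m\times N}$ and all non-vanishing $\lambda_0\in\bbC^n$, the pair $(\lambda_0,X_0)$ is identifiable up to scaling. In particular, identifiability holds for almost all triples $(\lambda_0,X_0,A)$.
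\end{theorem}

The last sentence is the main theorem of Li, Lee, and Bresler \cite[Theorem~2.1]{LLB16}, without its restriction $N\le m$. The first part also covers structured models, for example every Vandermonde matrix with distinct nodes. The proof occupies Sections~\ref{sec:proofsubspace} and~\ref{sec:proofclaim}.

\subsection{BGPC with a Joint Sparsity Constraint}

\begin{theorem}\label{thm:sparse}
Consider BGPC with a joint sparsity constraint, and let $n>s$ and $\min\{N,s\}\ge\frac{n}{n-s}$. Then for almost all $A\in\bbC^{n\times m}$, almost all $X_0\in\bbC^{m\times N}$ with $s$ nonzero rows, and all non-vanishing $\lambda_0\in\bbC^n$, the pair $(\lambda_0,X_0)$ is identifiable up to scaling.
\end{theorem}

This contains \cite[Theorem~2.2]{LLB16}, which assumes $n>2s$ and $\frac{n-1}{n-2s}\le N\le s$. Indeed, those assumptions give $\min\{N,s\}=N$ and $N(n-s)\ge n-1+Ns\ge n$. With two signals, for instance, the admissible range grows from $2\le s\le\frac{n+1}{4}$ to $2\le s\le\frac n2$.

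When $s=m$, the sparsity constraint is void and Theorem~\ref{thm:subspace} applies. In all other cases the bound in Theorem~\ref{thm:sparse} is exact.

\begin{proposition}\label{pro:necessary}
Let $n>s$, $m>s$, and $\min\{N,s\}<\frac{n}{n-s}$. Then for almost all $A$, almost all $X_0$ with $s$ nonzero rows, and all $\lambda_0$, the pair $(\lambda_0,X_0)$ is not identifiable up to scaling under the joint sparsity constraint.
\end{proposition}

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:subspace}}\label{sec:proofsubspace}

We use the following standard fact.

\begin{lemma}\label{lem:generic}
A homogeneous linear system whose coefficients are polynomials in $\theta\in\bbC^p$ attains its maximal rank for almost all $\theta$. In particular, if it has only the zero solution for one $\theta$, then the same is true for almost all $\theta$.
\end{lemma}

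\begin{proof}
Take a largest minor that is not identically zero. It is a nonzero polynomial in $\theta$, so it vanishes only on a set of measure zero.
\end{proof}

Consider the following linear system in the unknowns $\mu\in\bbC^n$ and $Z\in\bbC^{m\times N}$:
\begin{equation}\label{eq:system}
\diag(\mu)AX=AZ,\qquad \mu^{(1)}=0.
\end{equation}

\begin{claim}\label{cla:instance}
Under the hypotheses of Theorem~\ref{thm:subspace}, there is an $X\in\bbC^{m\times N}$ for which \eqref{eq:system} has only the zero solution.
\end{claim}

By the claim and Lemma~\ref{lem:generic}, almost every $X_0$ has this property. Since $A$ has no zero row, we may also assume that $AX_0$ has none.

Let $\lambda_0$ be non-vanishing, and suppose that $\diag(\lambda_1)AX_1=\diag(\lambda_0)AX_0$. The right side has no zero row, so $\lambda_1$ is non-vanishing. Put $\gamma=\lambda_0./\lambda_1$ and $\sigma=\gamma^{(1)}\neq0$. Then $\diag(\gamma)AX_0=AX_1$, and therefore
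\[
(\mu,Z)=(\gamma-\sigma\mathbf 1,\;X_1-\sigma X_0)
\]
solves \eqref{eq:system} with $X=X_0$. This solution must be zero, which says that $\lambda_1=\lambda_0/\sigma$ and $X_1=\sigma X_0$.

For the last sentence of the theorem, apply Lemma~\ref{lem:generic} with $\theta=(A,X)$ in place of $\theta=X$.\qed

\subsection{Proof of Claim \ref{cla:instance}}\label{sec:proofclaim}

Since $N(n-m)\ge n-1$, we can cover $\{2,\dots,n\}$ by $N$ subsets $K_1,\dots,K_N$ of size $n-m$, with overlaps allowed. Choose the $j$th column $x_j\ne0$ of $X$ so that $Ax_j$ vanishes at the $m-1$ indices in $\{2,\dots,n\}\setminus K_j$. This is possible because there are $m-1$ equations in $m$ unknowns. By \eqref{eq:zeros}, $Ax_j$ has no further zeros.

Let $(\mu,Z)$ solve \eqref{eq:system}, and let $z_j$ be the $j$th column of $Z$. The vector $Az_j=\mu\odot Ax_j$ vanishes at those same $m-1$ indices, and also at index $1$. Hence $z_j=0$ by \eqref{eq:zeros}. Thus $\mu\odot Ax_j=0$, so $\mu$ vanishes on $K_j$. As this holds for every $j$, we have $Z=0$ and $\mu=0$.\qed

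\subsection{Proof of Theorem \ref{thm:sparse}}

Let $J_0$ index the nonzero rows of $X_0$, and write $X=X_0^{(J_0,:)}$. The nonzero rows of any solution $(\lambda_1,X_1)$ lie in some set $J_1$ of size $s$. There are finitely many such sets, so we may treat them one at a time. The case $J_1=J_0$ is Theorem~\ref{thm:subspace} for the matrix $A^{(:,J_0)}$.

Let $J_1\ne J_0$, and consider the linear system
\begin{equation}\label{eq:sparse}
\diag(\mu)A^{(:,J_0)}X=A^{(:,J_1)}Z
\end{equation}
in $\mu\in\bbC^n$ and $Z\in\bbC^{s\times N}$. For almost all $(A,X)$, the matrix $AX_0$ has no zero row. A solution $(\lambda_1,X_1)$ supported in $J_1$ then has non-vanishing $\lambda_1$, and gives the nonzero solution $(\lambda_0./\lambda_1,X_1^{(J_1,:)})$ of \eqref{eq:sparse}. To exclude this, Lemma~\ref{lem:generic} requires only one pair $(A,X)$ for which \eqref{eq:sparse} has no nonzero solution.

Identify each polynomial of degree at most $s$ with its vector of values at $1,\dots,n$. Since $n>s$, these vectors form a space $\calP\subset\bbC^n$ of dimension $s+1$. Put $r=\min\{N,s\}$. Since $r(n-s)\ge n$, we can cover $\{1,\dots,n\}$ by $r$ subsets $K_1,\dots,K_r$ of size $n-s$. Let $u_j\in\calP$ be the monic polynomial whose roots are the $s$ indices outside $K_j$. Let $\calV_0\subset\calP$ be any $s$-dimensional subspace containing $u_1,\dots,u_r$, and let $\calV_1\subset\calP$ consist of the polynomials of degree less than $s$. Both are hyperplanes of $\calP$, so
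\[
\dim(\calV_0\cap\calV_1)\ge s-1\ge|J_0\cap J_1|.
\]
Choose the columns of $A$ indexed by $J_0\cap J_1$ to be independent vectors in $\calV_0\cap\calV_1$. Extend them to a basis $A^{(:,J_0)}$ of $\calV_0$ and to a basis $A^{(:,J_1)}$ of $\calV_1$. Choose $X$ so that the first $r$ columns of $A^{(:,J_0)}X$ are $u_1,\dots,u_r$. All remaining columns of $A$ and $X$ are arbitrary.

If $(\mu,Z)$ solves \eqref{eq:sparse}, then $\mu\odot u_j$ lies in $\calV_1$ and has at least $s$ zeros, so it is zero. Hence $\mu$ vanishes on every $K_j$. Thus $\mu=0$, and $Z=0$ because $A^{(:,J_1)}$ has independent columns.\qed

\subsection{Proof of Proposition \ref{pro:necessary}}

Keep the notation above, and fix a set $J_1\ne J_0$ of size $s$, which exists because $m>s$. Let $\rho$ be the maximal rank of the system \eqref{eq:sparse} over all $(A,X)$. Let $\rho_k$ be the maximal rank after the equation $\mu^{(k)}=0$ is appended. Permuting the rows of $A$ shows that $\rho_1=\dots=\rho_n$. By Lemma~\ref{lem:generic}, for almost all $(A,X)$ all these ranks are attained and $A^{(:,J_1)}$ has rank $s$. Fix such a pair.

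The column space of $A^{(:,J_0)}X$ has dimension at most $r=\min\{N,s\}$. Requiring $\diag(\mu)$ to map it into the column space of $A^{(:,J_1)}$ imposes at most $r(n-s)<n$ linear conditions on $\mu$. So \eqref{eq:sparse} has a solution with $\mu\ne0$. Hence $\rho_k>\rho$ for some $k$, and therefore for every $k$. This means that no coordinate $\mu^{(k)}$ vanishes on the whole solution space. A complex vector space is not a finite union of proper subspaces, so some solution $(\mu,Z)$ has non-vanishing $\mu$.

Put $\lambda_1=\lambda_0./\mu$, and let $X_1$ equal $Z$ on the rows $J_1$ and zero elsewhere. Then $\diag(\lambda_1)AX_1=Y$. On the rows $J_0\setminus J_1$, the matrix $X_1$ vanishes and $X_0$ does not, so $X_1$ is not a nonzero multiple of $X_0$.\qed

\section{Conclusions}\label{sec:conclusions}

The optimal sample complexity for BGPC with a subspace constraint is the number of sets of size $n-m$ needed to cover $n-1$ sensors. Under joint sparsity, ruling out a wrong support calls for covering all $n$ sensors by at most $\min\{N,s\}$ sets of size $n-s$. The proofs hold without change over the real numbers. They concern exact data only and give no bound on the sensitivity to noise.

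\end{document}
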